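\documentclass{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Definition}{Definition}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{problem}{Problem}[section]

\title{On the $k$-Linkage Problem for Chordal Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph is {\bf $k$-linked} if any $k$ disjoint ordered pairs of vertices can be joined by disjoint directed paths. It is {\bf chordal} if its underlying graph has no induced cycle of length at least four. Thomassen's conjecture that large strong connectivity makes a digraph $k$-linked is false in general, but it holds for semicomplete digraphs and, for $k=2$, for split digraphs. Both classes are chordal. In this paper, we settle the chordal case. For every fixed $k\ge2$, we show that the strong connectivity needed to make an $n$-vertex chordal digraph $k$-linked is $\Theta(\log n)$. In particular, the conjecture fails for chordal digraphs. Our counterexamples are orientations of interval graphs.
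\end{abstract}

\section{Introduction}

A digraph $D$ is {\bf $\kappa$-strong} if it has more than $\kappa$ vertices and $D-S$ is strongly connected whenever $|S|<\kappa$. It is {\bf $k$-linked} if it has at least $2k$ vertices and, for all distinct vertices $s_1,\dots,s_k,t_1,\dots,t_k$, it contains $k$ disjoint paths of which the $i$th goes from $s_i$ to $t_i$. For undirected graphs, connectivity controls linkedness: Thomas and Wollan \cite{TW} proved that connectivity $10k$ is enough. In 1980, Thomassen proposed a directed analogue.

\begin{conjecture}[\cite{T80}]\label{conj}
For each $k$, every digraph of sufficiently large strong connectivity is $k$-linked.
\end{conjecture}

He later refuted it already for $k=2$ \cite{T91}. The question then became which classes of digraphs satisfy Conjecture \ref{conj}. A digraph is {\bf semicomplete} if any two of its vertices are adjacent, and a {\bf tournament} if in addition it has no $2$-cycle. Thomassen \cite{T84} proved the conjecture for tournaments. K\"uhn, Lapinskas, Osthus and Patel \cite{KLOP} reduced the required connectivity to $O(k\log k)$, and Pokrovskiy \cite{P} reduced it to $O(k)$. Bang-Jensen \cite{BJ} verified the conjecture for locally semicomplete digraphs and for quasi-transitive digraphs.

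Two further classes were added in 2026. Zhou and Gao \cite{ZG} proved the conjecture for digraphs of bounded independence number. The other class consists of the {\bf split digraphs}, whose vertices can be partitioned into an independent set and a set inducing a semicomplete digraph. Chen, Bang-Jensen, Yan and Zhou answered a question from \cite{BW} as follows.

\begin{theorem}[\cite{CBYZ}]\label{thm:split}
Split digraphs of strong connectivity at least $6$ are $2$-linked.
\end{theorem}

We call a digraph {\bf chordal} if its underlying graph is chordal, and an {\bf interval digraph} if its underlying graph is an interval graph. Split digraphs and interval digraphs are chordal. Chordal digraphs are exactly those obtained by gluing semicomplete digraphs together along a tree. It is therefore natural to ask whether Theorem \ref{thm:split} extends to them, with $6$ replaced by some other constant.

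Our main result shows that it does not, and determines the correct order of magnitude. Let $f_k(n)$ be the least $\kappa$ such that every $\kappa$-strong chordal digraph with at most $n$ vertices is $k$-linked.

\begin{theorem}\label{thm:main}
For every fixed $k\ge2$, we have $f_k(n)=\Theta(\log n)$.
\end{theorem}

The lower bound $f_k(n)\ge(\frac14-o(1))\log_2 n$ comes from the following construction, since a $k$-linked digraph with $k\ge2$ is $2$-linked.

\begin{theorem}\label{thm:lower}
For every $\kappa\ge2$, there is a $\kappa$-strong interval digraph without $2$-cycles which has at most $(\kappa+1)16^{\kappa}$ vertices and is not $2$-linked.
\end{theorem}

The existence of highly connected digraphs which are not $2$-linked is Thomassen's theorem \cite{T91}. The point of Theorem \ref{thm:lower} is the interval structure, together with an order that matches our upper bound. It also shows that the theorem of Zhou and Gao does not extend to digraphs with a tree-decomposition into bags of bounded independence number, even when that bound is $1$.

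For the upper bound we prove a more precise statement. A {\bf clique tree} of $D$ is a tree $T$ with a nonempty subtree $T_v$ for each $v\in V(D)$, such that distinct vertices are adjacent if and only if their subtrees meet. We say that $T$ has {\bf tree-depth} at most $h$ if its nodes can be labelled from $\{1,\dots,h\}$ so that in every subtree the largest label occurs exactly once.

\begin{theorem}\label{thm:upper}
For every $k\ge2$, there is a constant $c_k$ such that every $c_kh$-strong digraph with a clique tree of tree-depth at most $h$ is $k$-linked.
\end{theorem}

Every chordal digraph on $n$ vertices has a clique tree with at most $n$ nodes \cite{G}. Repeatedly deleting centroids shows that this tree has tree-depth at most $\log_2n+1$. Hence Theorem \ref{thm:main} follows from Theorems \ref{thm:lower} and \ref{thm:upper}, and the linear dependence on $h$ is best possible. A split digraph has a star as a clique tree. So the case $h=2$ gives Conjecture \ref{conj} for split digraphs and every $k$, although our constant for $k=2$ is much larger than $6$.

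Some ingredients of the proof of Theorem \ref{thm:upper} come from earlier work. As in \cite{KLOP,P}, we obtain long paths from Menger's theorem and then correct their pairing. Zhou and Gao \cite{ZG} do this with a tree whose edges are pairs of short paths leaving a common vertex, and our forks play the same role. The low vertices of Section \ref{sec:prelim} are a version of the nearly in-dominating vertices of \cite{ZBY}. The new difficulty is that the number of forks is not bounded in terms of the connectivity. They must therefore be placed so that no small cut separates many of them.

Section \ref{sec:prelim} contains notation and three lemmas. We prove Theorem \ref{thm:lower} in Section \ref{sec:lower}. The forks are placed in Section \ref{sec:chain}, and Theorem \ref{thm:upper} is deduced in Section \ref{sec:upper}. Section \ref{sec:remarks} contains some open problems.

\section{Terminology and Preliminaries}\label{sec:prelim}

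We follow \cite{BG} for standard notation. Paths are directed, and $[n]=\{1,\dots,n\}$. We write $X\to Y$ if $X$ and $Y$ are disjoint and every vertex of $X$ dominates every vertex of $Y$. A {\bf clique} is a vertex set inducing a semicomplete digraph. For a node $x$ of a clique tree, the {\bf bag} $Q_x=\{v:x\in V(T_v)\}$ is a clique. By induction on $h$, every path in a tree of tree-depth at most $h$ has fewer than $2^h$ nodes.

A {\bf cut} of $D$ is a pair $(U,S)$ of disjoint vertex sets such that all out-neighbours of vertices of $U$ lie in $U\cup S$. If $D$ is $\kappa$-strong, $U\neq\emptyset$ and $U\cup S\ne V(D)$, then $|S|\ge\kappa$.

Besides Menger's theorem, we use Edmonds' branching theorem. An {\bf in-branching} rooted at $r$ is a spanning tree with all arcs directed towards $r$.

\begin{theorem}[\cite{E}]\label{thm:edmonds}
A directed multigraph has $k$ arc-disjoint in-branchings rooted at $r$ if and only if at least $k$ arcs leave every nonempty vertex set not containing $r$.
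\end{theorem}

A {\bf hyperarc} has one tail and one or two heads. It {\bf leaves} a set $W$ if its tail is in $W$ and some head is not. The next lemma is a special case of a result of Frank, Kir\'aly and Kir\'aly \cite{FKK}. We include its short proof.

\begin{lemma}\label{lem:trim}
Suppose that a family of hyperarcs on $V\cup\{r\}$, where $r\notin V$, has at least $k$ members leaving each nonempty $W\subseteq V$. Then one head can be chosen for each hyperarc so that the resulting directed multigraph has $k$ arc-disjoint in-branchings rooted at $r$.
\end{lemma}

\begin{proof}
Let $g(W)$ be the number of hyperarcs leaving $W$. Each hyperarc contributes a submodular function to $g$. Consider a hyperarc $e$ with tail $a$ and two heads $b,b'$, and suppose that deleting either head destroys the hypothesis. Then there are $W,W'\subseteq V$ with $g(W)=g(W')=k$ such that $a\in W\cap W'$, $b\in W\setminus W'$ and $b'\in W'\setminus W$. Now $e$ leaves $W$ and $W'$ but not $W\cup W'$, so
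\[
2k=g(W)+g(W')>g(W\cap W')+g(W\cup W')\ge2k,
\]
a contradiction. Thus we can delete heads until each hyperarc has only one, and then apply Theorem \ref{thm:edmonds}.
\end{proof}

Let $C$ be a clique with at least $d$ vertices, and fix a spanning tournament $H$ of it. Remove from $H$, $d$ times in succession, a vertex of minimum out-degree in the remaining tournament. We call the removed vertices the $d$ {\bf low} vertices of $C$.

\begin{lemma}\label{lem:low}
Let $(U,S)$ be a cut and let $c$ be a positive integer. If one of the $d$ low vertices of $C$ lies outside $U\cup S$, then all but at most $d+2c$ vertices of $U\cap C$ have at least $c$ out-neighbours in $S\cap C$.
\end{lemma}

\begin{proof}
Let $x$ be such a low vertex, let $H'$ be the tournament from which it was removed, and put $U'=U\cap V(H')$. No arc goes from $U$ to $x$, so $x$ dominates $U'$ in $H'$. By the choice of $x$, every $y\in U'$ has at least $|U'|$ out-neighbours in $H'$, and they all lie in $U\cup S$. If fewer than $c$ of them lie in $S$, then $y$ has fewer than $c$ in-neighbours in $H'\langle U'\rangle$. A tournament has fewer than $2c$ vertices of in-degree less than $c$. Since $|C\setminus V(H')|<d$, the lemma follows.
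\end{proof}

The following structure is central to the upper bound.

\begin{Definition}
An {\bf $R$-chain} is a sequence of vertex sets $X_j$ of size $R$ in which the union of any two consecutive sets is a clique. The sets need not be disjoint. The pair $(j,j+1)$ is called {\bf link $j$}.

A {\bf $K$-refinement} of the chain consists of $K$-sets $A_j,B_j\subseteq X_j$ with $A_j\to B_j$ for every $j$, and a {\bf fork} $F_j\in\{A_j,A_{j+1}\}$ with $F_j\to B_j\cup B_{j+1}$ for every link $j$.

Link $j$ is {\bf broken} by a cut $(U,S)$ if $F_j\cap U=\emptyset$ and at least one of $B_j,B_{j+1}$ is contained in $U\cup S$.
\end{Definition}

\begin{lemma}\label{lem:ramsey}
For every $K$, there is an $R=R(K)$ such that every $R$-chain with at least two sets has a $K$-refinement.
\end{lemma}

\begin{proof}
Let $X,X'$ be large sets whose union is a clique. Pass to disjoint subsets and apply the bipartite Ramsey theorem. This gives large subsets $\tilde X\subseteq X$ and $\tilde X'\subseteq X'$ with $\tilde X\to\tilde X'$ or $\tilde X'\to\tilde X$. Do this for all odd links and then for all even links. Each set is shrunk at most twice. So if $R$ is large in terms of $K$, what remains of each $X_j$ contains a transitive tournament on $2K$ vertices. Let $A_j$ and $B_j$ be its first and last $K$ vertices. Then $A_j\to B_j$, and for each link we have $A_j\to B_{j+1}$ or $A_{j+1}\to B_j$.
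\end{proof}

The number of broken links cannot be controlled for an arbitrary chain. The next theorem says that it can be controlled for a well-chosen one.

\begin{theorem}\label{thm:chain}
Let $K,R,h$ be positive integers, and let $D$ be an $11000KRh$-strong digraph with a clique tree in which every path has fewer than $2^h$ nodes. Let $Y$ and $Y'$ be $R$-sets, each contained in a bag. Then there is an $R$-chain from $Y$ to $Y'$ such that, for every $K$-refinement of it, every cut $(U,S)$ breaks at most $35|S|/K$ links.
\end{theorem}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

We first build an auxiliary digraph in which some vertices may be shared by the two paths. It is assembled from single arcs by two operations, both of which preserve the absence of a linkage. At the end, each shareable vertex is replaced by a tournament.

\vspace{2mm}
\noindent{\bf Proof of Theorem \ref{thm:lower}.}
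A {\bf network} is a digraph whose vertices are classified as {\bf heavy} or {\bf light}, with two distinct heavy vertices designated as its {\bf left end} $u$ and its {\bf right end} $v$. It is {\bf blocking} if every $(u,v)$-path shares a light vertex with every $(v,u)$-path. The two {\bf basic} networks consist of the two ends and a single arc, either $uv$ or $vu$. They are blocking.

Given disjoint networks $N_1$ and $N_2$, identify the right end of $N_1$ with the left end of $N_2$, and call this vertex the {\bf centre} $a$. Take the left end of $N_1$ and the right end of $N_2$ as the new ends. Now add a light vertex $y$ in one of two ways.
\begin{itemize}
\item The {\bf out-join} of $N_1$ and $N_2$ has the arc $ay$, and an arc from $y$ to every vertex other than $a$ and $y$.
\item The {\bf in-join} of $N_1$ and $N_2$ has the arc $ya$, and an arc to $y$ from every vertex other than $a$ and $y$.
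\end{itemize}

\begin{claim}\label{cl:block}
If $N_1$ and $N_2$ are blocking, then so are their out-join and their in-join.
\end{claim}

\begin{proof}
Reversing all arcs preserves the property of being blocking and exchanges the two operations. So we consider only the out-join. Suppose that a $(u,v)$-path $P$ and a $(v,u)$-path $P'$ share no light vertex. By the symmetry between left and right, we may assume that $P'$ avoids $y$. Then $P'$ contains an $(a,u)$-path in $N_1$. The only in-neighbour of $y$ is $a$, so $P$ begins with a $(u,a)$-path in $N_1$. These two subpaths contradict the assumption that $N_1$ is blocking.
\end{proof}

For integers $p,q\ge0$, not both zero, we define a network $N(p,q)$. Let $N(p,0)$ be the basic network with arc $uv$, and let $N(0,q)$ be the basic network with arc $vu$. For $p,q\ge1$, let $N(p,q)$ be the out-join of $N_1=N(p,q-1)$ and $N_2=N(p-1,q)$. Thus $N(p,q)$ is assembled from $\binom{p+q}{p}$ basic networks.

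\begin{claim}\label{cl:pascal}
After the deletion of fewer than $p$ light vertices, $N(p,q)$ has a $(u,v)$-path. After the deletion of fewer than $q$ light vertices, it has a $(v,u)$-path.
\end{claim}

\begin{proof}
This is clear if $pq=0$, and we use induction on $p+q$. Delete fewer than $p$ light vertices. Then $u$ reaches $a$ in $N(p,q-1)$. If $y$ was not deleted, we continue along $ayv$. Otherwise fewer than $p-1$ vertices were deleted from $N(p-1,q)$, and $a$ reaches $v$ there. The second statement is symmetric.
\end{proof}

Put $M_0=N(\kappa,\kappa)$. For $i\in[2\kappa]$, form $M_i$ from two copies of $M_{i-1}$, using the in-join if $i\le\kappa$ and the out-join if $i>\kappa$. By Claim \ref{cl:block}, the network $M=M_{2\kappa}$ is blocking.

\begin{claim}\label{cl:strong}
If $S$ is a set of fewer than $\kappa$ light vertices, then $M-S$ is strong.
\end{claim}

\begin{proof}
The network $M$ contains $4^\kappa$ copies of $M_0$, arranged in series. Call their ends {\bf joints}. By Claim \ref{cl:pascal}, all joints lie in one strong component of $M-S$.

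Each vertex $y$ added in the last $2\kappa$ rounds has an arc from a joint and an arc to a joint, since its centre and the ends of its network are joints. Now let $z\notin S$ be a vertex of a copy of $M_0$ which is not a joint. The $\kappa$ in-joins above this copy give $\kappa$ paths of length two from $z$ to joints, with distinct middle vertices. The $\kappa$ out-joins give $\kappa$ such paths from joints to $z$. One path of each kind avoids $S$.
\end{proof}

Let $D$ be obtained from $M$ by replacing each heavy vertex by a tournament on $\kappa$ vertices, each of which inherits all arcs of the heavy vertex. Then $D$ has no $2$-cycle. Deleting fewer than $\kappa$ vertices leaves a vertex in each of these tournaments, so $D$ is $\kappa$-strong by Claim \ref{cl:strong}.

Choose $s_1,t_2$ in the tournament replacing $u$, and $t_1,s_2$ in the tournament replacing $v$. Disjoint $(s_1,t_1)$- and $(s_2,t_2)$-paths in $D$ would give a $(u,v)$-walk and a $(v,u)$-walk in $M$ with no common light vertex. Since $M$ is blocking, $D$ is not $2$-linked.

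The network $M$ is assembled from $m=4^\kappa\binom{2\kappa}{\kappa}<16^\kappa$ basic networks. It has $m+1$ heavy vertices and $m-1$ light vertices, so $|V(D)|\le(\kappa+1)16^\kappa$.

It remains to give an interval representation. List the heavy vertices from left to right as $x_0,\dots,x_m$. Two of them are adjacent exactly when they are consecutive. Suppose that the light vertex $y$ was added when forming a network with ends $x_l$ and $x_r$. Then its heavy neighbours are exactly $x_l,\dots,x_r$. The networks of two light vertices are either nested or share at most an end, and the two vertices are adjacent exactly in the first case. So we may represent all copies of $x_i$ by $[i,i+1]$, and $y$ by $[l+\frac23,r+\frac13]$.
\qed

\section{Proof of Theorem \ref{thm:chain}}\label{sec:chain}

We begin with an outline. We project the clique tree onto the path between the two given bags, so that each vertex becomes an interval. The chain consists of sets of vertices with comparable intervals, which we call spans. Roughly speaking, a span is also required to be reachable from low vertices by paths that stay near it. We choose spans whose intervals are maximal. If a cut breaks many links, we group these links into blocks and send many paths from each block into $S$. Either their ends can be charged to that block, or we find a span with a larger interval.

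\vspace{2mm}
\noindent{\bf Proof of Theorem \ref{thm:chain}.}
Put
\[
d=2Rh,\qquad \sigma=14d,\qquad \lambda=48\sigma,\qquad c=K\lambda,\qquad q=336K.
\]
Then $\sigma q=7c$, and $D$ is $8c$-strong because $8c=10752KRh$. We note that, for any refined chain,
\begin{equation}\label{eq:one}
\text{if $(U,S)$ breaks some link, then $|S|\ge K$.}
\end{equation}
Indeed, either $S$ contains one of the $K$-sets involved, or $U\ne\emptyset$ and $U\cup S\ne V(D)$.

By contracting edges of the clique tree $T$, we may assume that no bag is contained in a neighbouring bag. Let $x_1\cdots x_m$ be a path of $T$ with $Y\subseteq Q_{x_1}$ and $Y'\subseteq Q_{x_m}$, so that $m<2^h$. If $m=1$, then the chain $Y,Y'$ works by \eqref{eq:one}. So let $m\ge2$.

For a node $z$ of $T$, let $\pi(z)$ be the index of the node $x_i$ nearest to $z$. For $v\in V(D)$, let $I(v)$ be the smallest real interval containing $\pi(V(T_v))$. We write $|I|$ for the length of an interval $I$. Adjacent vertices have intersecting intervals. If $|I(v)|>0$, then $v\in Q_{x_i}$ for every integer $i\in I(v)$.

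For $\tau\in[m-1]$, put
\[
C_\tau=Q_{x_\tau}\cap Q_{x_{\tau+1}}=\{v:[\tau,\tau+1]\subseteq I(v)\}.
\]
This clique separates a vertex of $Q_{x_\tau}\setminus C_\tau$ from a vertex of $Q_{x_{\tau+1}}\setminus C_\tau$, so $|C_\tau|\ge8c$. Fix $d$ low vertices in each $C_\tau$.

A vertex $v$ is {\bf local} to an interval $J$ if $I(v)\cap J\ne\emptyset$, and either $J\not\subseteq I(v)$ or $|I(v)|\le4|J|$. Observe that
\begin{equation}\label{eq:mono}
\text{if $v$ is local to $J$ and $J\subseteq J^*$, then $v$ is local to $J^*$.}
\end{equation}
With respect to a cut $(U,S)$, the interval $J$ is {\bf crowded} if at least $K$ vertices of $S$ are local to $J$. The interval $[\tau,\tau+1]$ is a {\bf barrier} if some low vertex of $C_\tau$ lies outside $U\cup S$.

\begin{Definition}\label{def:span}
A {\bf span} is a pair $(J,X)$, where $J\subseteq[1,m]$ is an interval of positive length with integer ends and $X$ is a set of $R$ vertices, such that the following hold.
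\begin{itemize}
\item[(a)] $J\subseteq I(v)$ and $|I(v)|\le4|J|$ for every $v\in X$.
\item[(b)] For every cut $(U,S)$ and every $K$-set $A\subseteq X\setminus U$, the interval $J$ is crowded or contains a barrier.
\end{itemize}
\end{Definition}

Note that (a) makes every vertex of $X$ local to $J$. The next claim is where a factor of $h$ is spent.

\begin{claim}\label{cl:pigeon}
Let $Z$ be an interval of positive length with integer ends, and let $E$ be a set of $d$ vertices whose intervals contain $Z$. Then there are an $R$-set $X\subseteq E$ and an interval $J\supseteq Z$ with integer ends which satisfy (a).
\end{claim}

\begin{proof}
All lengths lie in $[1,2^h)$. So for some $t$, at least $2R$ vertices $v\in E$ satisfy $2^t\le|I(v)|<2^{t+1}$. Fix $z\in Z$. Each of their intervals contains $[z-2^{t-1},z]$ or $[z,z+2^{t-1}]$. Let $X$ consist of $R$ vertices for which the same alternative holds, and put $J=\bigcap_{v\in X}I(v)$.
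\end{proof}

\begin{claim}\label{cl:base}
Every interval $[\tau,\tau+1]$ with $\tau\in[m-1]$ is contained in the interval of a span.
\end{claim}

\begin{proof}
Apply Claim \ref{cl:pigeon} to $Z=[\tau,\tau+1]$ and the low vertices of $C_\tau$. To check (b), let $A\subseteq X\setminus U$ be a $K$-set. If $J$ is not crowded, then some vertex of $A$ lies outside $S$, and so $[\tau,\tau+1]$ is a barrier.
\end{proof}

Consider the intervals of spans which are maximal under inclusion. They cover $[1,m]$ by Claim \ref{cl:base}. Choose a minimal subfamily $J_1,\dots,J_p$ which still covers $[1,m]$, listed from left to right, and choose spans $(J_j,X_j)$. By minimality, $J_j$ meets $J_{j+1}$ and is disjoint from $J_{j+2}$. In particular, no point lies in three of these intervals.

Put $X_0=Y$ and $X_{p+1}=Y'$. Any two consecutive sets lie in a common bag, so $X_0,\dots,X_{p+1}$ is an $R$-chain. We show that it has the required property.

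\begin{claim}\label{cl:count}
\begin{itemize}
\item[(i)] Each vertex is local to at most $12$ of the intervals $J_j$. In particular, it lies in at most $12$ of $X_1,\dots,X_p$.
\item[(ii)] For each $\tau$, at most $32h$ of $X_1,\dots,X_p$ meet $C_\tau$.
\end{itemize}
\end{claim}

\begin{proof}
(i) If $J_j$ meets $I(v)$ but is not contained in it, then $J_j$ contains an end of $I(v)$. This happens for at most $4$ indices. The other intervals $J_j$ to which $v$ is local lie in $I(v)$ and have length at least $|I(v)|/4$. Their total length is at most $2|I(v)|$, so there are at most $8$ of them.

(ii) Suppose that $X_j$ meets $C_\tau$ and $2^t\le|J_j|<2^{t+1}$. By (a), we have $J_j\subseteq[\tau-2^{t+3},\tau+2^{t+3}]$. Such intervals have total length at most $2^{t+5}$. So there are at most $32$ of them for each of the $h$ values of $t$.
\end{proof}

Fix a $K$-refinement and a cut $(U,S)$. By \eqref{eq:one}, at most $2|S|/K$ of the two links $0$ and $p$ are broken. By Claim \ref{cl:count}(i), at most $12|S|/K$ of the intervals $J_j$ are crowded. Hence at most $24|S|/K$ links $j\in[p-1]$ have $J_j$ or $J_{j+1}$ crowded.

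Call all other broken links {\bf serious}. It remains to show that there are at most $9|S|/K$ of them. If link $j$ is serious, then neither $B_j$ nor $B_{j+1}$ is contained in $S$, and (b) applies to $F_j$. Therefore
\begin{equation}\label{eq:serious}
(B_j\cup B_{j+1})\cap U\ne\emptyset,\quad\text{and $J_j$ or $J_{j+1}$ contains a barrier.}
\end{equation}

List the serious links in increasing order and divide them into consecutive {\bf blocks} of $\lambda$ links, leaving fewer than $\lambda$ over. Fix a block, with first link $i$ and last link $l$, and put $Z=J_i\cup\dots\cup J_{l+1}$. By \eqref{eq:serious}, there are barriers
\[
[\tau,\tau+1]\subseteq J_i\cup J_{i+1}\qquad\text{and}\qquad[\tau',\tau'+1]\subseteq J_l\cup J_{l+1}.
\]

\begin{claim}\label{cl:paths}
There are $c$ paths with the following properties.
\begin{itemize}
\item[(i)] Each path starts at a vertex $b$ such that $I(b)\subseteq[\tau+1,\tau']$ and $b\in B_j$ for some $j\in[p]$.
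\item[(ii)] At most $q$ of the paths start at any one vertex, and the paths are disjoint apart from common initial vertices.
\item[(iii)] The paths end at distinct vertices of $S$, and the interval of each of their vertices meets $Z$.
\end{itemize}
\end{claim}

\begin{proof}
By \eqref{eq:serious}, at least $\lambda/2=24\sigma$ indices $j$ with $i\le j\le l+1$ satisfy $B_j\cap U\ne\emptyset$. Discard the indices $i,i+1,i+2,l-1,l,l+1$, and all indices $j$ for which $X_j$ meets $C_\tau\cup C_{\tau'}$. By Claim \ref{cl:count}(ii), at least $24\sigma-70h\ge12\sigma$ indices remain. For each of them, $J_j$ lies between the two barriers, and hence $I(b)\subseteq[\tau+1,\tau']$ for all $b\in B_j$. By Claim \ref{cl:count}(i), we obtain a set $\Sigma\subseteq U$ of $\sigma$ vertices as in (i).

Choose $q$ out-neighbours outside $\Sigma$ for each vertex of $\Sigma$, all $\sigma q=7c$ of them distinct. They lie in $U\cup S$. Since there is a barrier, some vertex $x$ lies outside $U\cup S$. The digraph $D-\Sigma$ is $7c$-strong. So by Menger's theorem it contains paths from these $7c$ vertices to $x$ which are disjoint except at $x$.

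Prepend to each path its vertex of $\Sigma$. Each resulting path meets $S$ before it reaches $x$. Stop it at its first vertex in $S\cup C_\tau\cup C_{\tau'}$. All earlier vertices lie in $U$ and have their intervals in $[\tau+1,\tau']$. The last vertex lies in $U\cup S$, and its interval meets $[\tau+1,\tau']$.

If at least $c$ of these paths end in $S$, we are done. Otherwise more than $6c$ of them end in $U\cap(C_\tau\cup C_{\tau'})$. By Lemma \ref{lem:low}, all but at most $2d+4c\le5c$ of these ends have at least $c$ out-neighbours in $S\cap(C_\tau\cup C_{\tau'})$. So we can greedily extend $c$ of the paths by one arc each, to distinct vertices of $S\cap(C_\tau\cup C_{\tau'})$.
\end{proof}

Call a vertex $v$ {\bf long} if $Z\subseteq I(v)$.

\begin{claim}\label{cl:long}
Fewer than $c/2$ of the paths in Claim \ref{cl:paths} contain a long vertex.
\end{claim}

\begin{proof}
Suppose otherwise. Since $c/(2q)=d$, we can choose $d$ such paths with distinct initial vertices. They are disjoint. Stop each at its first long vertex, and apply Claim \ref{cl:pigeon} to their ends. We get an $R$-set $X^*$ and an interval $J^*\supseteq Z$ satisfying (a). Every vertex on a path ending in $X^*$ is local to $J^*$. For the last vertex this follows from (a). The intervals of the other vertices meet $Z$ without containing it.

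We check (b) for $(J^*,X^*)$. Let $(U',S')$ be any cut for which $J^*$ is not crowded, and let $A\subseteq X^*\setminus U'$ be a $K$-set. One of the $K$ paths ending in $A$ avoids $S'$. It ends outside $U'$, so its initial vertex $b$ lies outside $U'\cup S'$.

Let $j$ be as in Claim \ref{cl:paths}(i), so that $b\in B_j$ and
\[
J_j\subseteq I(b)\subseteq[\tau+1,\tau']\subsetneq J^*.
\]
Since $A_j\to B_j$, we have $A_j\cap U'=\emptyset$. By \eqref{eq:mono}, $J_j$ is not crowded with respect to $(U',S')$. As $(J_j,X_j)$ is a span, $J_j$ contains a barrier of $(U',S')$, and hence so does $J^*$.

Thus $(J^*,X^*)$ is a span. Its interval properly contains one of $J_1,\dots,J_p$, which contradicts their maximality.
\end{proof}

By Claims \ref{cl:paths} and \ref{cl:long}, more than $c/2$ vertices $v\in S$ have an interval that meets $Z$ without containing it. For each such $v$, an end of $I(v)$ lies in $Z$. A point lies in at most two of the intervals $J_j$, and these are consecutive, so it lies in the interval $Z$ of at most two blocks. Hence each vertex of $S$ is counted for at most four blocks. There are therefore at most $8|S|/c$ blocks, and they contain at most $8|S|/K$ links.

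Finally, if there is any serious link, then \eqref{eq:serious} gives $U\ne\emptyset$ and $U\cup S\ne V(D)$. In that case $|S|\ge c$, so the number of links left over is less than $\lambda\le|S|/K$. Altogether at most $(2+24+8+1)|S|/K$ links are broken.
\qed

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

We first move each source to a vertex which dominates a large clique, and join these cliques by a chain. One application of Menger's theorem then gives paths from the sets $B_j$ to the forks and the targets. We have no control over how their ends are paired. However, a count shows that the paths can always be assembled into the required linkage.

\vspace{2mm}
\noindent{\bf Proof of Theorem \ref{thm:upper}.}
Put $K=140k^2$, let $R=R(K)$ be given by Lemma \ref{lem:ramsey}, and put $c_k=12000KR$. Let $D$ be $c_kh$-strong, with a clique tree $T$ and a labelling showing that $T$ has tree-depth at most $h$. Fix distinct vertices $s_1,\dots,s_k,t_1,\dots,t_k$.

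\begin{claim}\label{cl:descent}
There are paths $P_1,\dots,P_k$ and $R$-sets $Y_1,\dots,Y_k$, all pairwise disjoint and avoiding $t_1,\dots,t_k$, such that $P_i$ starts at $s_i$ and has at most $h$ vertices, the last vertex of $P_i$ dominates $Y_i$, and $Y_i$ is contained in a bag.
\end{claim}

\begin{proof}
Let the {\bf rank} of $v$ be the largest label on $T_v$. Fix a vertex $v$ and a number $j$ which is at least its rank. The union of $T_v$ and the subtrees of all out-neighbours of $v$ of rank $j$ is a subtree. If there are any such out-neighbours, its largest label is $j$ and occurs once. So these out-neighbours lie in one bag. Hence the out-neighbours of $v$ whose rank is at least that of $v$ are covered by at most $h$ bags.

We construct $P_i$ and $Y_i$ for $i=1,\dots,k$ in turn, starting $P_i$ at $s_i$. Call a vertex used if it is a terminal or lies in a path or set constructed so far. At most $k(h+R+2)$ vertices are ever used. Let $v$ be the current last vertex of $P_i$. If some bag contains $R$ unused out-neighbours of $v$, take them as $Y_i$ and stop. Otherwise, since $d^+(v)\ge c_kh>hR+k(h+R+2)$, the vertex $v$ has an unused out-neighbour of smaller rank, and we append it to $P_i$. The process stops when $P_i$ has at most $h$ vertices.
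\end{proof}

Let $D'$ be obtained from $D$ by deleting the paths $P_i$ and the vertices $t_i$. Then $D'$ is $11000KRh$-strong, and $T$ is a clique tree of $D'$. Apply Theorem \ref{thm:chain} in $D'$ to $Y_i$ and $Y_{i+1}$ for each $i\in[k-1]$. Concatenating the results gives an $R$-chain $X_1,\dots,X_p$ in which every $Y_i$ occurs. Take a $K$-refinement of it, using Lemma \ref{lem:ramsey}. Since $35k/K=1/(4k)$,
\begin{equation}\label{eq:thin}
\text{every cut $(U,S)$ of $D'$ breaks at most $|S|/(4k)$ links.}
\end{equation}
Put $\mu_j=2k$ for $j\in[p-1]$, and $\mu_p=k$. Thus $\mu_j$ is $k$ times the number of links containing $j$, plus an extra $k$ when $j=1$.

\begin{claim}\label{cl:menger}
There is a family $\mathcal L$ of $2k(p-1)+k$ disjoint paths in $D-\bigcup_iV(P_i)$ with the following assignments. For each $j\in[p]$, exactly $\mu_j$ paths are assigned to $j$ and start in $B_j$. For each link $j$, exactly $2k$ paths are assigned to that link and end in $F_j$. The $k$ paths not assigned to a link end at $t_1,\dots,t_k$.
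\end{claim}

\begin{proof}
Form an auxiliary digraph from $D'$ as follows. For each $j$, add $\mu_j$ new {\bf source vertices} dominating $B_j$. For each link $j$, add $2k$ new {\bf sink vertices} dominated by $F_j$. Also add $t_1,\dots,t_k$ as sink vertices, with their arcs from $D'$. There are $2k(p-1)+k$ sources and as many sinks. By Menger's theorem, it suffices to show that every vertex set $\Gamma$ meeting all paths from sources to sinks has at least this size.

Put $S=\Gamma\cap V(D')$. Let $U$ be the set of vertices of $D'$ which can be reached from a source after deleting $\Gamma$. Then $(U,S)$ is a cut of $D'$. Call $j$ {\bf active} if one of its sources is not in $\Gamma$. In that case $B_j\subseteq U\cup S$. We may assume that some index is active.

Let $a$ be the number of links whose fork meets $U$, let $b$ be the number of broken links, and let $t$ be the number of vertices $t_i$ in $\Gamma$. If a fork meets $U$, then all sinks of its link lie in $\Gamma$. Hence
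\[
|\Gamma|\ge|S|+t+2ka+\sum_{j\text{ not active}}\mu_j .
\]
Every link containing an active index is counted by $a$ or by $b$. So the sum of $\mu_j$ over the active indices is at most $k+2k(a+b)$, and it is enough to prove that
\[
|S|+t\ge k+2kb.
\]

If $b\ge1$, this follows from \eqref{eq:thin}. Suppose that $b=0$. We may assume that some $t_i$ is not in $\Gamma$, so $t_i$ has no in-neighbour in $U$. If $U=\emptyset$, then $S$ contains $B_j$ for an active $j$. If $U\cup S=V(D')$, then $S$ contains all in-neighbours of $t_i$ in $D'$. In the remaining case, $|S|$ is at least the connectivity of $D'$. In each case $|S|\ge k$.
\end{proof}

We represent the paths of $\mathcal L$ by hyperarcs on $[p]\cup\{r\}$. A path assigned to the index $j$ has tail $j$. If it is assigned to link $j'$, its heads are $j'$ and $j'+1$. If it ends at some $t_i$, its only head is $r$.

Let $\emptyset\ne W\subseteq[p]$. Suppose that $\alpha$ links have both ends in $W$ and $\beta$ links have exactly one. The number of hyperarcs with tail in $W$ is $2k\alpha+k\beta$, plus $k$ if $1\in W$. Only $2k\alpha$ hyperarcs have all their heads in $W$. Since $\beta\ge1$ or $W=[p]$, at least $k$ hyperarcs leave $W$.

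By Lemma \ref{lem:trim}, we can choose heads so as to obtain $k$ arc-disjoint in-branchings rooted at $r$. Exactly $k$ arcs enter $r$, so each branching contains exactly one of them. Let $\mathcal B_i$ be the branching containing the arc which represents the path ending at $t_i$.

Choose $j_i$ with $X_{j_i}=Y_i$. The path from $j_i$ to $r$ in $\mathcal B_i$ represents a sequence of distinct members of $\mathcal L$. The first starts in $B_{j_i}\subseteq Y_i$, so its initial vertex is dominated by the last vertex of $P_i$. Since $F_j\to B_j\cup B_{j+1}$ for every link $j$, the last vertex of each member dominates the initial vertex of the next. The last member ends at $t_i$. Together with $P_i$, these paths form an $(s_i,t_i)$-path in $D$.

The branchings are arc-disjoint, so no member of $\mathcal L$ is used for two values of $i$. Hence the $k$ paths are disjoint, and $D$ is $k$-linked.
\qed

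\section{Remarks}\label{sec:remarks}

For arbitrary digraphs, strong connectivity $\sqrt n+O(1)$ implies $2$-linkedness. Indeed, in a $\kappa$-strong digraph there is an $(s_1,t_1)$-path avoiding $s_2$ and $t_2$ with at most $n/(\kappa-2)+2$ vertices. If this number is less than $\kappa$, then deleting the path leaves a strong digraph. Theorem \ref{thm:lower} gives a logarithmic lower bound, and we do not know whether chordal digraphs are already the worst case.

\begin{problem}
Is there a constant $C$ such that every $(C\log n)$-strong digraph on $n$ vertices is $2$-linked?
\end{problem}

The proof of Theorem \ref{thm:upper} uses adjacency inside a bag to form the forks. An intermediate question would connect it with the theorem of Zhou and Gao \cite{ZG}.

\begin{problem}
Does Theorem \ref{thm:upper} hold, with a constant depending on $k$ and $\alpha$, for digraphs with a tree-decomposition whose bags have independence number at most $\alpha$?
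\end{problem}

Our constant $c_k$ comes from Ramsey's theorem, and we have not tried to optimize it.

\begin{problem}
Determine the dependence of $f_k(n)$ on $k$. Is $f_k(n)=O(k\log n)$, or even $O(k+\log n)$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BJ} J. Bang-Jensen, Linkages in locally semicomplete digraphs and quasi-transitive digraphs, \emph{Discrete Math.} 196 (1999), 13--27.

\bibitem{BG} J. Bang-Jensen and G. Gutin, \emph{Digraphs: Theory, Algorithms and Applications}, 2nd ed., Springer, 2009.

\bibitem{BW} J. Bang-Jensen and Y. Wang, Strong arc decompositions of split digraphs, \emph{J. Graph Theory} (2025); arXiv:2309.06904.

\bibitem{CBYZ} X. Chen, J. Bang-Jensen, J. Yan and J. Zhou, On the 2-linkage problem for split digraphs, arXiv:2603.07603, 2026.

\bibitem{E} J. Edmonds, Edge-disjoint branchings, in \emph{Combinatorial Algorithms}, Algorithmics Press, 1973, 91--96.

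\bibitem{FKK} A. Frank, T. Kir\'aly and Z. Kir\'aly, On the orientation of graphs and hypergraphs, \emph{Discrete Appl. Math.} 131 (2003), 385--400.

\bibitem{G} F. Gavril, The intersection graphs of subtrees in trees are exactly the chordal graphs, \emph{J. Combin. Theory Ser. B} 16 (1974), 47--56.

\bibitem{KLOP} D. K\"uhn, J. Lapinskas, D. Osthus and V. Patel, Proof of a conjecture of Thomassen on Hamilton cycles in highly connected tournaments, \emph{Proc. London Math. Soc.} 109 (2014), 733--762.

\bibitem{P} A. Pokrovskiy, Highly linked tournaments, \emph{J. Combin. Theory Ser. B} 115 (2015), 339--347.

\bibitem{TW} R. Thomas and P. Wollan, An improved linear edge bound for graph linkages, \emph{European J. Combin.} 26 (2005), 309--324.

\bibitem{T80} C. Thomassen, 2-linked graphs, \emph{European J. Combin.} 1 (1980), 371--378.

\bibitem{T84} C. Thomassen, Connectivity in tournaments, in \emph{Graph Theory and Combinatorics}, Academic Press, 1984, 305--313.

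\bibitem{T91} C. Thomassen, Highly connected non-2-linked digraphs, \emph{Combinatorica} 11 (1991), 393--395.

\bibitem{ZBY} J. Zhou, J. Bang-Jensen and J. Yan, On the $k$-linkage problem for generalizations of semicomplete digraphs, arXiv:2503.10295, 2025.

\bibitem{ZG} J. Zhou and Y. Gao, Arc-disjoint Hamilton cycles and $k$-linkedness in digraphs of bounded independence number, arXiv:2612.29004, 2026.

\end{thebibliography}

\end{document}
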